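# A Golden-Ratio Threshold for the Optimality of Whittle's Index Policy in Dynamic Multichannel Access

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the restless bandit problem in which $K$ out of $N$ stochastically identical Gilbert–Elliott channels are sensed in each slot. Whittle's index policy is known to be optimal when the channels are positively correlated. For negatively correlated channels, Liu and Zhao proved its optimality for $K=N-1$. Later work covered $N\le3$ and cases in which the discount factor $\beta$ or the difference $p_{01}-p_{11}$ is at most $1/2$. We prove that the policy is optimal, for every horizon and every initial belief, whenever
$$\beta\,\min\Big\{p_{01}-p_{11},\ \frac{N-K}{K}\Big\}\le\frac{\sqrt5-1}{2}.$$
In particular, it is optimal for all transition probabilities, under both the discounted and the average reward criterion, once $K/N\ge(\sqrt5-1)/2$. The constant is the best possible. Matching counterexamples determine exactly which discount factors and sensing ratios guarantee optimality for all identical channels.

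**Index Terms:** Opportunistic access, restless multi-armed bandit, Whittle's index, myopic policy, negative correlation, value of information.

## I. Introduction

### A. Restless Bandits and Whittle's Index

In a restless multi-armed bandit, a player activates $K$ of $N$ arms in each slot, and all arms change state whether or not they are activated. Computing an optimal policy is PSPACE-hard in general [3]. Whittle [2] proposed ranking the arms by an index derived from a Lagrangian relaxation. This policy is asymptotically optimal under a stability condition [4], but few models are known in which it is exactly optimal for finitely many arms.

### B. Dynamic Multichannel Access

Liu and Zhao [1] studied the model in which each arm is a two-state Markov channel whose state is revealed only when it is sensed. They established indexability and computed the index. For stochastically identical channels they showed that Whittle's index policy is the myopic policy, which senses the $K$ channels most likely to be good.

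Let $p_{ij}$ be the probability of moving from state $i$ to state $j$, where $1$ is the good state. For $p_{11}\ge p_{01}$, the policy is now known to be optimal for all $N$ and $K$ [7]. For $p_{11}<p_{01}$, Corollary 2 of [1] gives optimality when $K\ge N-1$, and an approximation factor of $\max\{1/2,K/N\}$ otherwise. Numerical evidence reported in [1] suggested optimality for general $K$. This paper examines how far optimality extends.

### C. Main Results

Throughout, $g=(\sqrt5-1)/2=0.618\ldots$, so that $g+g^2=1$. Theorem 1 shows that Whittle's index policy is optimal under either of the following conditions.

- $\beta(p_{01}-p_{11})\le g$, with no restriction on $N$ and $K$.
- $\beta(N-K)/K\le g$, with no restriction on the transition probabilities.

Without discounting, the second condition replaces the requirement $K\ge N-1$ of [1] by $K\ge gN$.

Theorem 2 shows that $g$ cannot be increased in either condition. It follows that the policy is optimal for all identical channels and all $N,K$ with $(N-K)/K\le\rho$ **if and only if** $\beta\min\{1,\rho\}\le g$.

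Two finer thresholds are bracketed but not determined.

- If $p_{01}-p_{11}<1$ is fixed, optimality for all $N,K$ holds for $\beta(p_{01}-p_{11})\le g$ and can fail for $\beta(p_{01}-p_{11})\ge0.64$.
- If only the average reward matters, the smallest ratio $K/N$ that guarantees optimality lies between $1-1/\sqrt5=0.552\ldots$ and $g$ (Theorem 3).

### D. Related Work

For $K=1$, Zhao, Krishnamachari and Liu [5] described the structure of the myopic policy and proved it optimal for $N=2$. Ahmad *et al.* [6] proved optimality for all $N$ under positive correlation. Under negative correlation they proved it for $N=3$ and for $\beta\le1/2$, and they gave a finite-horizon counterexample with $N=4$. Ahmad and Liu [7] extended the positively correlated result to all $K$.

Liu, Liu and Ahmad [8] studied a model in which only some of the sensed channels are used. Specialized to the present reward and to negative correlation, their conditions require $\beta$ or $p_{01}-p_{11}$ to be at most $1/2$. Sufficient conditions for multi-state channels appear in [10], and [11] surveys the area. We know of no earlier result that covers all transition probabilities, without discounting, while a fixed positive fraction of arbitrarily many channels is left unsensed.

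Our proof starts from two familiar tools. One is convexity of the value function [12], which was applied to this model in [9]. The other is the exchange of two channels, as in [6], [7]. The new ingredients are a recursive bound on the value of one observation and two counting arguments that control the recursion.

### E. Organization

Section II states the problem. Section III reduces optimality to a bound on the value of an observation. Section IV presents the optimality theorem, and Section V shows that it is tight. Section VI concludes. The longer proofs are in the appendices.

## II. Problem Statement and Restless Bandit Formulation

### A. Channel Model and Belief States

There are $N$ independent channels with the same transition probabilities. In each slot the user senses $K$ of them, where $1\le K<N$. A sensed channel in state $1$ is a *success* and earns one unit. A sensed channel in state $0$ is a *failure* and earns nothing.

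Unless stated otherwise, $p_{11}<p_{01}$ and $0<\beta\le1$. We write
$$H=p_{01},\qquad L=p_{11},\qquad s=H-L,\qquad x=\beta s,\qquad r=N-K .$$

The *belief* of a channel is its conditional probability of being in state $1$. The next belief is $L$ after a success and $H$ after a failure. If a channel with belief $\omega$ is not sensed, its next belief is
$$\mathcal T(\omega)=\omega L+(1-\omega)H=H-s\omega .$$
The map $\mathcal T$ reverses order and sends $[0,1]$ onto $[L,H]$.

Let $V_n(\Omega)$ be the maximum expected discounted reward over $n$ slots from the belief vector $\Omega$. Then $V_0=0$ and $V_n(\Omega)=\max_{|U|=K}Q_n(\Omega;U)$, where
$$Q_n(\Omega;U)=\sum_{i\in U}\omega_i+\beta\,\mathbb E\,V_{n-1}(\Omega')$$
and $\Omega'$ is the next belief vector. By induction, $V_n$ is symmetric and is convex in each coordinate. The function $Q_n(\cdot\,;U)$ is affine in each coordinate belonging to $U$.

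### B. Whittle's Index Policy for Identical Channels

Whittle's index is nondecreasing in the belief [1]. Breaking ties in favor of the larger belief, Whittle's index policy therefore senses $K$ channels with the largest beliefs. By symmetry, the choice among equal beliefs does not affect the expected reward.

As observed in [1], the policy can be run as a queue sorted by belief. The first $K$ channels are sensed. The next queue lists the failures, then the unsensed channels in reverse order, then the successes.

**Definition 1.** The policy is *optimal* for $(N,K,p_{01},p_{11},\beta)$ if it attains $V_n(\Omega)$ for every $n$ and every $\Omega\in[0,1]^N$.

## III. The Value of an Observation

### A. A Sufficient Condition for Optimality

For a vector $c$ of $N-1$ beliefs and $y\in[0,1]$, define
$$J_n(y;c)=yV_n(L,c)+(1-y)V_n(H,c)-V_n(\mathcal T(y),c).$$
This is the future gain from having observed a channel whose belief was $y$. It is concave and nonnegative in $y$, and it vanishes at $0$ and $1$.

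A *configuration* is a list of $N-2$ beliefs, of which $K-1$ are marked *active* and $r-1$ are marked *passive*. For $\nu\in\{0,1\}$, its *successor* $c^\nu\in[L,H]^{N-1}$ is the following random vector. We sense the active channels, apply $\mathcal T$ to the passive beliefs, and append the entry $\mathcal T(\nu)$. Thus $K$ entries of $c^\nu$ come from observations and equal $L$ or $H$. We call these entries *fresh*. Put
$$I_n^\nu(y)=\beta\,\mathbb E\,J_{n-1}(y;c^\nu),\qquad \bar I_n=\max\{I_n^0,I_n^1\}.$$

Add two channels with beliefs $z$ and $w$ to a configuration. Let $\Delta_n(z,w)$ be the $Q_n$-value of sensing $w$ minus that of sensing $z$, in each case together with the active channels. Comparing both actions with observing both added channels gives
$$\Delta_n(z,w)=w-z+zI_n^1(w)+(1-z)I_n^0(w)-wI_n^1(z)-(1-w)I_n^0(z).\tag{1}$$
Hence $\Delta_n$ is concave in $w$, and $\Delta_n(z,z)=0$.

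We will prove the following statement by induction on $n$.

> **Condition $(C_n)$.** For every $y\in[0,1]$ and every configuration whose active beliefs are all at least $y$, we have $\bar I_n(y)\le1-y$.

**Lemma 1.** If $(C_n)$ holds, then sensing $K$ channels with the largest beliefs maximizes $Q_n$.

*Proof.* Let $U$ maximize $Q_n$, and let $z$ be the smallest belief in $U$. Suppose that a channel outside $U$ has belief $w>z$. Take the other members of $U$ as the active channels. By (1), $\Delta_n(z,1)=1-z-I_n^1(z)\ge0$. Concavity gives $\Delta_n(z,w)\ge0$, so exchanging the two channels preserves optimality. Each exchange increases the sum of the sensed beliefs, so the process ends at a set of $K$ largest beliefs. ∎

### B. Properties of the Value Function

For $c\in[L,H]^{N-1}$, call its $K$th largest entry $w$ the *marginal belief*. The *configuration of $c$* is obtained by deleting this entry and marking the $K-1$ entries ranked above it as active. In this subsection, $I_n^\nu$, $\Delta_n$ and $c^\nu$ refer to that configuration.

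Let $A=[l,u]\subseteq[L,H]$ have length $|A|>0$. For $0<\lambda<1$, put $z=\lambda l+(1-\lambda)u$ and
$$G_n(\lambda;c,A)=\lambda V_n(l,c)+(1-\lambda)V_n(u,c)-V_n(z,c).$$
In particular, $J_n(y;c)=G_n(y;c,[L,H])$. Also define
$$\gamma^\nu=I_n^\nu(z)-\lambda I_n^\nu(l)-(1-\lambda)I_n^\nu(u)=\beta\,\mathbb E\,G_{n-1}(1-\lambda;c^\nu,\mathcal T(A)).\tag{2}$$

**Lemma 2.** If $(C_n)$ holds, then
$$G_n(\lambda;c,A)\le\begin{cases}0,& w\le l,\\ \lambda\Delta_n(l,w),& l<w\le z,\\ \max\{\lambda\Delta_n(l,z),\gamma^0,\gamma^1\},& z<w<u,\\ \max\{\gamma^0,\gamma^1\},& w\ge u.\end{cases}$$

*Proof.* By Lemma 1, $V_n(\xi,c)$ equals an affine function of $\xi$ plus $\Delta_n(\xi,w)\mathbf 1\{\xi\le w\}$. This gives the first two cases. In the last case, (1) gives $G_n=w\gamma^1+(1-w)\gamma^0$.

In the third case, $G_n=\psi(w)$, where
$$\psi(v)=\lambda\Delta_n(l,v)-\Delta_n(z,v)=v\gamma^1+(1-v)\gamma^0-(1-\lambda)\Delta_n(u,v).$$
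With the configuration fixed, $\psi$ is convex. So $\psi(w)$ is at most the larger of $\psi(z)=\lambda\Delta_n(l,z)$ and $\psi(u)=u\gamma^1+(1-u)\gamma^0$. ∎

Let $\phi$ be concave and nonnegative on $[0,1]$, and let $0\le l<\zeta\le1$. Then $\phi(l)\ge(l/\zeta)\phi(\zeta)$, and hence
$$(1-l)\phi(\zeta)-(1-\zeta)\phi(l)\le(\zeta-l)\,\phi(\zeta)/\zeta .\tag{3}$$
The same property gives $lI_n^1(\zeta)\le\zeta I_n^1(l)$. By (1),
$$\Delta_n(l,\zeta)\le\zeta-l+(1-l)I_n^0(\zeta)-(1-\zeta)I_n^0(l).\tag{4}$$

**Lemma 3.** Suppose that $(C_1),\dots,(C_n)$ hold. Let $c\in[L,H]^{N-1}$ and $0<y<1$. If at least $r$ entries of $c$ equal $L$, then $J_n(y;c)=0$. Otherwise $w>L$, and with $\zeta=\min\{w,\mathcal T(y)\}$,
$$J_n(y;c)\le y(\zeta-L)\Big(1+\frac{\bar I_n(\zeta)}{\zeta}\Big).\tag{5}$$
In all cases,
$$J_n(y;c)\le\min\{\,ys/H,\ 2sy(1-y)\,\}.\tag{6}$$

*Proof.* The marginal belief is the $r$th smallest entry of $c$, so the first claim follows from Lemma 2.

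Now let $w>L$, and apply Lemma 2 with $A=[L,H]$, $\lambda=y$ and $z=\mathcal T(y)$. By (3) and (4), the term $y\Delta_n(L,\zeta)$ is at most the right side of (5). The terms $\gamma^\nu$ occur only when $\zeta=z<w$. Concavity gives $I_n^\nu(L)\ge\frac Lz I_n^\nu(z)$ and $I_n^\nu(H)\ge\frac{1-H}{1-z}I_n^\nu(z)$. Therefore
$$\gamma^\nu\le I_n^\nu(z)\Big(1-\frac{yL}{z}-\frac{(1-y)(1-H)}{1-z}\Big)=y(z-L)\Big(\frac{I_n^\nu(z)}{1-z}+\frac{I_n^\nu(z)}{z}\Big).$$
All active beliefs are at least $w\ge\zeta$, so $(C_n)$ gives $\bar I_n(\zeta)\le1-\zeta$. This proves (5).

Substituting $\bar I_n(\zeta)\le1-\zeta$ into (5) gives $J_n(y;c)\le y(\zeta-L)/\zeta\le ys/H$. The same bound holds for $J_{n-1}$, trivially so if $n=1$. Since $s\le H$, it implies $\bar I_n(\zeta)\le\zeta$. Together with $\zeta-L\le s(1-y)$, this gives the second bound in (6). ∎

## IV. Optimality of Whittle's Index Policy

**Theorem 1.** Consider $N$ stochastically identical channels, with $1\le K<N$ and $0<\beta\le1$. If
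$$\beta\,\min\Big\{p_{01}-p_{11},\ \frac{N-K}{K}\Big\}\le g,$$
then Whittle's index policy is optimal for every finite horizon and every initial belief. It also maximizes the infinite-horizon discounted reward if $\beta<1$, and the average reward if $\beta=1$.

*Proof.* For $p_{11}\ge p_{01}$, Theorem 1 of [7] states that the myopic policy is optimal for all $N$, $K$, $\beta\le1$, finite horizons and initial beliefs.

Let $p_{11}<p_{01}$. Condition $(C_1)$ holds because $J_0=0$. The step from $(C_1),\dots,(C_n)$ to $(C_{n+1})$ is proved in Appendix A when $\beta s\le g$, and in Appendix B when $\beta r/K\le g$. Lemma 1 then gives optimality for every finite horizon. The infinite-horizon statements follow by letting $n\to\infty$, after dividing by $n$ in the case of the average reward. ∎

The constant $g$ enters the two cases for different reasons. In Appendix A, the order reversal under $\mathcal T$ typically prevents an unobserved channel from being near the margin in two consecutive slots. This leads to the condition $x+x^3+x^5+\cdots\le1$. In Appendix B, so few channels are left unsensed that an observation typically matters for only two slots. This leads to $v+v^2\le1$ with $v=\beta r/K$.

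**Corollary 1.** Whittle's index policy is optimal for every discount factor, and under the average reward criterion, if $K\ge gN$ or $p_{01}-p_{11}\le g$.

*Proof.* Since $1/g=1+g$, the inequality $K\ge gN$ is equivalent to $r\le gK$. ∎

## V. Tightness of the Optimality Conditions

### A. Finite-Horizon and Discounted Reward

For $0<s\le1$, define
$$\Psi(\beta,s)=\sum_{k\ge0}(\beta s)^{2k+1}\prod_{i=0}^{k-1}\frac{1+s^{2i+1}}{1+s}.$$

**Theorem 2.** Whittle's index policy is not optimal in any of the following cases.

1. $p_{01}=1$, $p_{11}=0$ and $\beta>g$, with $K$ arbitrary and $N$ sufficiently large.
2. $p_{01}=1$, $p_{11}=0$ and $\beta\min\{1,\rho\}>g$, with $K$ sufficiently large and $N\ge K+\lfloor\rho K\rfloor$.
3. $p_{01}=s$, $p_{11}=0$ and $\Psi(\beta,s)>1$, with $K$ and $N/K$ sufficiently large. The inequality $\Psi(\beta,s)>1$ holds whenever $\beta s\ge0.64$.

If $\beta<1$, then in each case the policy is also strictly suboptimal over the infinite horizon for some initial belief.

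*Proof.* See Appendix C. ∎

Both policies compared in each example follow the queue rule after the first slot, so their rewards are continuous in $(p_{01},p_{11})$. The strict inequalities therefore persist for nearby chains with $0<p_{11}<p_{01}<1$.

**Corollary 2.** Fix $0<\beta\le1$.

- For any $\rho>0$, Whittle's index policy is optimal for all identical channels and all $N,K$ with $(N-K)/K\le\rho$ if and only if $\beta\min\{1,\rho\}\le g$.
- For any fixed $K$, it is optimal for all identical channels and all $N$ if and only if $\beta\le g$.

*Proof.* Sufficiency follows from Theorem 1. Necessity in the first statement follows from part 2 of Theorem 2, and in the second from part 1. ∎

### B. Average Reward

The examples above use special initial beliefs. The next result shows that some restriction on $K/N$ is needed even when only the long-run throughput matters.

**Theorem 3.** Let $1-g^2/2<\rho\le1$, let $K$ be sufficiently large, and let $N=K+\lfloor\rho K\rfloor$. If $p_{01}=1-\eta$ and $p_{11}=\eta$ with $\eta>0$ sufficiently small, then some stationary policy has a strictly larger average reward than Whittle's index policy.

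*Proof.* See Appendix D. ∎

As $\rho$ decreases to $1-g^2/2$, the ratio $K/N$ in these examples approaches $1-1/\sqrt5$.

## VI. Conclusion

For stochastically identical Gilbert–Elliott channels, Whittle's index policy is optimal whenever $\beta\min\{p_{01}-p_{11},(N-K)/K\}\le(\sqrt5-1)/2$. This constant is sharp, and it gives the exact region of discount factors and sensing ratios in which optimality holds for all channels. The exact threshold for a fixed $p_{01}-p_{11}<1$ and the exact sensing ratio for the average reward remain open, within the intervals stated in Section I-C.

## Appendix A: Proof of Theorem 1 When $\beta s\le g$

Assume $x=\beta s\le g$ and $(C_1),\dots,(C_n)$. Put $h=1-H$, and let $X$ be binomial with parameters $K-1$ and $h$. For an integer $d\ge0$, define
$$\pi_d=\Pr[X\le K-2-d],\qquad B_d=1+g+\pi_d\,h/H .$$

**Lemma 4.** Let $0\le k\le n$, $c\in[L,H]^{N-1}$, and $A=[l,u]\subseteq[L,H]$ with $l<u$. Let $a$ be the number of entries of $c$ that are at least $u$, and $b$ the number that are at most $l$. If $b+(a-K)^+\ge d$, then
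$$G_k(\lambda;c,A)\le B_d\,|A|\,\lambda(1-\lambda).$$
If moreover $a\ge K$, the bound holds with $xB_d$ in place of $B_d$.

*Proof.* We use induction on $k$. The case $k=0$ is trivial. Let $k\ge1$. By Lemma 2 we may assume that the marginal belief satisfies $w>l$. The passive entries then include all $b$ entries that are at most $l$, and $(a-K)^+$ entries that are at least $u$.

Let $F$ be the number of fresh entries of $c^\nu$ equal to $H$. The counts $a',b'$ of $c^\nu$ relative to $\mathcal T(A)$ satisfy
$$a'\ge b+F,\qquad b'\ge K-F+(a-K)^+.$$
Hence $b'+(a'-K)^+\ge a'+b'-K\ge d$. Since $|\mathcal T(A)|=s|A|$, the induction hypothesis and (2) give
$$\gamma^\nu\le xB_d\,|A|\,\lambda(1-\lambda).$$
If $a\ge K$, then $w\ge u$, and Lemma 2 finishes the proof.

Suppose $a<K$. Then $l<w<u$ and $b\ge d$. Let $\zeta=\min\{w,z\}$, so that $\zeta-l\le(1-\lambda)|A|$. By Lemma 2 it remains to show that $\Delta_k(l,\zeta)\le B_d(\zeta-l)$. By (4),
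$$\Delta_k(l,\zeta)\le\zeta-l+\beta\,\mathbb EZ,\qquad Z=(1-l)J_{k-1}(\zeta;c^0)-(1-\zeta)J_{k-1}(l;c^0).$$
We bound $Z$ according to the value of $F$ in $c^0$.

*Case 1: $b+F\ge K$.* Put $\mu=(\zeta-l)/(1-l)$. The definition of $J_{k-1}$ gives
$$Z=(1-l)\,G_{k-1}\big(\mu;c^0,[L,\mathcal T(l)]\big).$$
This interval has length $s(1-l)$. Its counts satisfy $a''\ge b+F\ge K$ and $b''\ge K-F$, so $b''+(a''-K)^+\ge d$. The second part of the induction hypothesis yields
$$\beta Z\le x^2B_d(1-l)^2\mu(1-\mu)\le x^2B_d(\zeta-l).$$

*Case 2: $b+F<K$.* By (3) and (6), $\beta Z\le(\zeta-l)\,x/H$.

The appended entry of $c^0$ is $H$, and each active channel fails independently with probability at least $h$. So $F$ stochastically dominates $1+X$, and Case 2 has probability $p\le\pi_d$. We have $x/H\le g+gh/H$. Since $g^2(1+g)=g$, we also have $x^2B_d\le g+g^2\pi_dh/H$. Therefore
$$\frac{\Delta_k(l,\zeta)}{\zeta-l}\le1+p\,\frac xH+(1-p)x^2B_d\le1+g+(g+g^2)\pi_d\frac hH=B_d .\qquad∎$$

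We now prove $(C_{n+1})$. The cases $y=0$ and $y=1$ are trivial. Let $0<y<1$, and take a configuration whose active beliefs are at least $y$. Let $S$ be the number of successes among its active channels. The successor $c^\nu$ has at least $S$ entries equal to $L$. Lemma 4 with $A=[L,H]$ and $d=S$ gives
$$I_{n+1}^\nu(y)\le g\,y(1-y)\Big(1+g+\frac hH\,\mathbb E\pi_S\Big).\tag{7}$$

Let $Y$ be binomial with parameters $K-1$ and $1-y$, independent of $X$. It stochastically dominates $K-1-S$, so $\mathbb E\pi_S\le\Pr[X<Y]$. We claim that
$$yh\Pr[X<Y]\le(1-y)H .\tag{8}$$
This is immediate if $yh\le(1-y)H$. Otherwise $\theta=(1-y)H/(yh)$ is less than $1$, and for $i<j$,
$$\Pr[X=i,Y=j]=\theta^{\,j-i}\Pr[X=j,Y=i].$$
Summing over $i<j$ gives $\Pr[X<Y]\le\theta$, which is (8).

By (7) and (8),
$$I_{n+1}^\nu(y)\le(1-y)\big(y+g(1-y)\big)\le1-y .\qquad∎$$

## Appendix B: Proof of Theorem 1 When $\beta r/K\le g$

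Appendix A covers $\beta\le g$, so let $\beta>g$. Put
$$\rho=g/\beta\in[g,1),\qquad\varepsilon=1-\rho\in(0,g^2],\qquad j=K-r\ge\varepsilon K,\qquad\sigma=1-s .$$
Assume $(C_1),\dots,(C_n)$. Fix $0<y<1$, put $e=1-y$, and take a configuration whose active beliefs are at least $y$. We must show that $I_{n+1}^\nu(y)\le e$. If $sy\le1/2$, this follows from (6). We therefore assume $sy>1/2$.

Let $m$ be the number of failures among the active channels. The successor $c=c^\nu$ has at least $K-1-m$ entries equal to $L$. If $m<j$, then $J_n(y;c)=0$ by Lemma 3.

**Step 1: A bound for each successor.** Fix a realization with $m\ge j$ and $J_n(y;c)>0$. Define
$$o=m-j,\qquad\pi=\min\Big\{1,\frac{so+\sigma K}{j}\Big\},\qquad\Gamma(v)=v+\min\{1,2\beta\pi v\}(1-v).$$
The function $\Gamma$ is nondecreasing on $[0,1]$, because $1-\Gamma(v)=(1-v)(1-2\beta\pi v)^+$. Its slope is at most $1$ on $[1/2,1]$. We claim that every successor $c'$ of the configuration of $c$ satisfies
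$$J_{n-1}(\zeta;c')\le\zeta\,\Gamma\big(s(1-\zeta)\big)\qquad(0<\zeta<1).\tag{9}$$

We may assume that the left side is positive. Then $n\ge2$, and $c'$ has fewer than $r$ entries equal to $L$. So at least $j+1$ of its $K$ fresh entries equal $H$.

The vector $c$ has at least $r-1-o$ entries equal to $L$. These are passive, since the marginal belief of $c$ exceeds $L$. In $c'$ they become $\mathcal T(L)=s+\sigma L\ge s$. As $H\ge s$, at least $K-o$ entries of $c'$ are at least $s$.

Thus at most $o$ active entries of $c'$ are below $s$, and the expected number of failures among its active entries is at most $so+\sigma K$. By Markov's inequality, at least $j$ of them fail with probability at most $\pi$. If fewer than $j$ fail, the next successor has at least $r$ entries equal to $L$.

Let $\zeta'$ be the smaller of $\mathcal T(\zeta)$ and the marginal belief of $c'$. For the configuration of $c'$, condition $(C_{n-1})$ and Lemma 3 now give
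$$\bar I_{n-1}(\zeta')\le\min\{1,2\beta\pi\zeta'\}(1-\zeta').$$
Put $v'=\zeta'-L$, so that $v'\le\zeta'$ and $v'\le s(1-\zeta)$. By (5),
$$\frac{J_{n-1}(\zeta;c')}{\zeta}\le v'+\frac{v'}{\zeta'}\bar I_{n-1}(\zeta')\le\Gamma(v')\le\Gamma\big(s(1-\zeta)\big).$$
This proves (9).

Next apply (5) to $c$, and write $v=\zeta-L\in(0,se]$. By (9),
$$J_n(y;c)\le y\,v\big(1+\beta\Gamma(s(1-v))\big).$$
For $0\le v\le se$ we have $s(1-v)\ge sy>1/2$. The right side therefore has slope at least $y(1-v)\ge0$ in $v$, and is largest at $v=se$. With
$$\tau=s(1-se),\qquad\kappa=2\beta^2\tau(1-\tau)\le\tfrac12,$$
we obtain $J_n(y;c)\le yse\,(1+\beta\tau+\kappa\pi)$.

**Step 2: Averaging over the successor.** Let $p=\Pr[m\ge j]$ and $\Pi=\mathbb E[\pi\mathbf 1\{m\ge j\}]$. Step 1 gives
$$I_{n+1}^\nu(y)/e\le\beta sy\,\big[(1+\beta\tau)p+\kappa\Pi\big].\tag{10}$$
Define
$$\bar p=\min\{1,e/\varepsilon\},\qquad D=\sigma+s(e-\varepsilon)^+,\qquad M=\max\{\varepsilon,D\}.$$
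Since $\mathbb Em\le Ke$, we have $p\le\bar p$ and $\mathbb E(m-j)^+\le Ke-jp$. Using $K/j\le1/\varepsilon$,
$$\Pi\le s\Big(\frac e\varepsilon-p\Big)+\frac{\sigma\bar p}{\varepsilon}=s(\bar p-p)+\frac{\bar pD}{\varepsilon}.$$
Also $\Pi\le\bar p$. Together these bounds give $\Pi\le(\bar p-p)+\bar pD/M$. Since $\kappa\le1+\beta\tau$, inequality (10) yields
$$I_{n+1}^\nu(y)/e\le\beta sy\,\bar p\,\big(1+\beta\tau+\kappa D/M\big).\tag{11}$$

**Step 3: Bounds on $\tau$ and $\kappa$.** Since $e<1/2$, we have $y-\tau=\sigma(1-e(1+s))\ge0$. Also $1-\tau=\sigma+s^2e\le D+\varepsilon\le2M$. We claim that $\tau(1-\tau)\le2M\rho^2$.

- If $M\le1/4$, then $\tau(1-\tau)\le2M(1-2M)\le2M(1-2\varepsilon)\le2M\rho^2$.
- If $M>1/4$ and $\varepsilon\le1/4$, then $2M\rho^2\ge9/32>1/4$.
- If $1/4<\varepsilon\le g^2$, then $2M\rho^2\ge2\varepsilon(1-\varepsilon)^2\ge\min\{9/32,\,2g^4\}>1/4$, by concavity of $\varepsilon(1-\varepsilon)^2$ on this interval.

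Hence $\kappa\le4g^2M\le(1+g)M$, and (11) becomes
$$I_{n+1}^\nu(y)/e\le\beta sy\,\bar p\,\big(1+\beta y+(1+g)D\big).\tag{12}$$

**Step 4: Conclusion.**

*Case 1: $y\le\rho$.* Here $\bar p=1$, $\beta y\le g$, and $sy/\rho\le s(1-\rho+y)=1-D$. The right side of (12) is at most $g(1-D)(1+g)(1+D)\le1$.

*Case 2: $y>\rho$.* Here $\bar p=e/\varepsilon$, $D=\sigma$, and $1+g\le1+\beta y$. Since $s(1+\sigma)\le1$, the right side of (12) is at most
$$f(y)=\beta y(1+\beta y)(1-y)/\varepsilon .$$
On $[g,1)$, the logarithmic derivative of $f$ is at most $1/g+1-1/g^2=0$. So $f(y)\le f(\rho)=g(1+g)=1$.

In both cases $(C_{n+1})$ holds. ∎

## Appendix C: Proof of Theorem 2

Slots are numbered from $0$. A *deviation* takes a different action in slot $0$ and follows Whittle's index policy afterwards.

Consider first $H=1$ and $L=0$. Each channel is then either *even* (good in even slots) or *odd* (good in odd slots). Let every initial belief be $0$, $1$, or a common value $y\in(0,1)$. Call the channels with belief $y$ the *pool*. By symmetry, we may let both policies explore the pool in the same fixed order.

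Let $P$ be the size of the pool. Let $k_t(i)$ be the number of channels known to be good in slot $t$ once the first $i$ pool channels have been sensed. In slot $t$, Whittle's index policy advances from $i$ to
$$i'=\min\{P,\ i+(K-k_t(i))^+\}$$
and earns $\min\{K,k_t(i')\}$. The increments of $k_t$ are $0$ or $1$, so both quantities are nondecreasing in $i$. This gives the following comparison.

> **(D)** A deviation that senses more pool channels in slot $0$ earns at least as much as Whittle's index policy in every later slot, on every sample path.

**Proof of part 1.** The example is modeled on the four-channel counterexample of [6]. Give $K$ channels belief $1$ and put the others in the pool. The deviation senses one pool channel in slot $0$, at an expected cost of $1-y$.

Suppose that the first $(k+1)K$ pool channels are even and the next one is odd. Then the deviation earns one more unit in slot $2k+1$. If $r>k_0K$, it follows from (D) that its net gain over any horizon of at least $2k_0$ slots is at least
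$$(1-y)\Big(\sum_{k<k_0}\beta^{2k+1}y^{(k+1)K}-1\Big).$$
Since $\beta>g$, we have $\sum_{k\ge0}\beta^{2k+1}>1$. The gain is therefore positive for large $k_0$ and $y$ close to $1$. ∎

**Lemma 5.** Let $H=1$, $L=0$, $g/\beta<y<1$, $0<q<1$ and $\alpha\ge0$. Suppose that $d=1-\alpha-(1-y)q$ satisfies
$$\max\{0,1-\rho\}<yd<(1-y)q .\tag{13}$$
Give $K-\lfloor qK\rfloor$ channels belief $1$, give $\lfloor\alpha K\rfloor$ channels belief $0$, and give the others belief $y$. For all sufficiently large $K$ and all $N\ge K+\lfloor\rho K\rfloor$, some deviation has a positive expected gain over three slots. This gain does not decrease for longer horizons.

*Proof.* Suppose that slot $0$ senses $\lfloor q'K\rfloor$ pool channels, where $q\le q'<1$, and otherwise channels of belief $1$. Whittle's index policy corresponds to $q'=q$. By the law of large numbers, the numbers of new pool channels needed in slots $1$ and $2$, divided by $K$, converge to
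$$d_1=1-\alpha-(1-y)q',\qquad d_2=q-y(q'+d_1),$$
provided that these are positive and the pool is not exhausted.

At $q'=q$ we have $d_1=d>0$ and $d_2=(1-y)q-yd>0$. The total demand $q+d_1+d_2=q-\alpha+1-yd$ is less than $q-\alpha+\rho$, which is a lower bound on the limiting pool size. These inequalities persist for $q'$ slightly above $q$.

The expected three-slot reward divided by $K$ therefore converges to
$$1-(1-y)q'+\beta(1-yd_1)+\beta^2\big(1-(1-y)d_2\big).$$
Its derivative in $q'$ is $(1-y)(\beta y+\beta^2y^2-1)$, which is positive. Later slots are covered by (D). ∎

**Proof of part 2.** Choose $y$ with $g/\beta<y<\min\{1,\rho\}$, and then $q\in(0,1)$ with $(1-y)q>1-\rho$. Choose $d$ satisfying (13), and put $\alpha=1-(1-y)q-d$. Then $\alpha>(y^2+y-1)/y>0$, so Lemma 5 applies. ∎

**Proof of part 3.** Now $H=s$ and $L=0$. Give $K$ channels belief $1$ and the others belief $y\in(0,1)$. The deviation senses $K$ pool channels in slot $0$, at an expected cost of $(1-y)K$. Fix a horizon $T$, and let $K\to\infty$ with $N\ge(T+1)K$, so that the pool cannot run out.

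In slot $t\ge1$, an unexplored pool channel has belief $y_t=\mathcal T^t(y)\in(0,s)$. Let $n_t$ be the number of successes in slot $t$. We show by induction that, under either policy and with probability tending to one, the following holds in each odd slot $t<T$:

- all beliefs above $y_t$ equal $H$;
- these channels are sensed together with $\delta_tK+o(K)$ new pool channels, where $\delta_t>0$.

This holds for $t=1$, with $\delta_1=1$ for Whittle's index policy and $\delta_1=y$ for the deviation.

Suppose that it holds in slot $t$. Then $n_t/K\to s-(s-y_t)\delta_t$. In slot $t+1$ at least $K$ channels have belief $H$. For $t=1$, the $K$ channels with initial belief $1$ do. For $t\ge3$, there are at least $K-n_t+n_{t-1}>K$ such channels, since $n_{t-1}/K\to s$ by the previous step. Hence $n_{t+1}/K\to s$.

The only beliefs below $y_{t+1}$ in slot $t+1$ belong to the $n_t$ successes of slot $t$, and they equal $0$. So in slot $t+2$ exactly $K-n_{t+1}+n_t$ beliefs exceed $y_{t+2}$, and all of them equal $H$. This proves the claim for $t+2$, with $\delta_{t+2}=(s-y_t)\delta_t$.

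The expected gain of the deviation, divided by $K$, thus converges to
$$(1-y)\Big(\sum_{2k+1<T}\beta^{2k+1}\prod_{i=0}^{k}(s-y_{2i+1})-1\Big).\tag{14}$$
As $y\to1$, we have $s-y_1\to s$. For $i\ge1$,
$$s-y_{2i+1}=s^2(1-y_{2i-1})\to s^2\,\frac{1+s^{2i-1}}{1+s}.$$
The sum in (14) therefore tends to a partial sum of $\Psi(\beta,s)$. If $\Psi(\beta,s)>1$, then (14) is positive for suitable $y$ and $T$.

Expression (14) is nondecreasing in $T$. For $\beta<1$ we may thus enlarge $T$ until it exceeds $\beta^T/(1-\beta)$, which bounds the normalized reward from slot $T$ on. This covers the infinite horizon.

Finally, the factors $(1+s^{2i+1})/(1+s)$ equal $1$ for $i=0$, are at least $3/4$ for $i=1$, and are always at least $1/2$. Hence
$$\Psi(\beta,s)\ge x+x^3+\frac{3x^5}{4(1-x^2/2)},$$
which exceeds $1.003$ when $x\ge0.64$. ∎

## Appendix D: Proof of Theorem 3

Take $\beta=1$ and $\alpha=q$ in Lemma 5, so that $d=1-(2-y)q$. The equation $yd=(1-y)q$ holds at $q=y/(1+y-y^2)$. For $y=g$, both sides then equal $g^2/2>1-\rho$. So (13) holds if $y$ is slightly above $g$ and $q$ is slightly above $y/(1+y-y^2)$. Fix such $y$ and $q$, a sufficiently large $K$, and the deviation given by Lemma 5. The pool has $r\le K$ channels.

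**Step 1: A recurrent belief vector.** For even $k$ we have $\mathcal T^k(1)=\frac12+\frac12(1-2\eta)^k$. Choose an even $k=k(\eta)\ge2$ such that $\mathcal T^k(1)\to y$ as $\eta\to0$. Let $\Omega_\eta$ consist, up to order, of $K-\lfloor qK\rfloor$ beliefs $H$, $\lfloor qK\rfloor$ beliefs $L$, and $r$ beliefs $\mathcal T^k(1)$.

Suppose that Whittle's index policy sees one slot of $K$ successes, then $k-2$ slots of $K$ failures, and then one slot with $\lfloor qK\rfloor$ successes. Then $r$ of the initial successes stay unsensed throughout, and the policy arrives at $\Omega_\eta$. From any belief vector in $[L,H]^N$, this sequence has probability at least $\eta^{Kk}$.

**Step 2: The gain persists.** Let $\delta_n$ be the expected $n$-slot gain of the deviation at $\Omega_\eta$. Under the queue rule, the vector of channel states listed in queue order is a Markov chain on $\{0,1\}^N$ with positive transition probabilities. Run both policies on the same channel realization. Let $\vartheta\ge1$ be the first slot in which their two ordered vectors agree. From then on their expected rewards agree.

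Suppose that all channels alternate during a block of $n_0=N^2+3$ transitions. Within the block each channel is even or odd. Since $N\le2K$, one of the two types has at most $K$ channels. Call it the *minority*.

Write the queue from left to right in slots in which the minority is good, and from right to left in the other slots. The queue rule then moves each sensed minority channel to the left end and each other sensed channel to the right end. Call a pair *inverted* if a majority channel is to the left of a minority channel. The number of inverted pairs never increases. While it is positive, the leftmost majority channel is among the $K$ leftmost channels, so the number decreases in every slot in which the minority is good.

By the end of the block, both queues therefore list all good channels first, and the two vectors agree. It follows that
$$\Pr[\vartheta>in_0]\le\big(1-(1-\eta)^{Nn_0}\big)^i\qquad(i\ge1).$$
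Hence $\sup_{n\ge n_0}|\delta_n-\delta_{n_0}|\le K\,\mathbb E(\vartheta-n_0)^+\to0$ as $\eta\to0$. By continuity, $\delta_{n_0}$ tends to the positive gain in Lemma 5. For small $\eta$, the gains $\delta_n$ with $n\ge n_0$ are thus bounded below by a positive constant.

**Step 3: Policy improvement.** Let $W_n(\Omega)$ be the $n$-slot reward of Whittle's index policy, and let $\bar R$ be its average reward. The chain in Step 2 converges geometrically. So $\varphi(\Omega)=\lim_n(W_n(\Omega)-n\bar R)$ exists and is bounded, and $\delta=\lim_n\delta_n$ exists and is positive.

For the action of Whittle's index policy, the immediate expected reward plus $\mathbb E\varphi(\Omega')-\varphi(\Omega)$ equals $\bar R$. For the deviating action at $\Omega_\eta$ it equals $\bar R+\delta$.

Consider the stationary policy that deviates only at $\Omega_\eta$. By Step 1, the expected frequency of its visits to $\Omega_\eta$ is bounded away from zero. Summing the two identities over time shows that its average reward exceeds $\bar R$. ∎
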